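# Local statistics of random planar maps: quasi-powers, optimal rates and a local limit theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a quasi-power expansion for every bounded local statistic of a random planar map. It holds for all regular critical Boltzmann maps and for uniform 2-connected and 3-connected maps. In all these models, arbitrary pattern counts are jointly asymptotically normal. For every pattern in a uniform map we also prove that the variance is of order exactly $n$, a Berry–Esseen bound of optimal order, and a local limit theorem.

## 1. Introduction

Maps are planar and rooted, loops and multiple edges are allowed, and $|M|$ is the number of edges. An *occurrence* of a pattern $H$ in $M$ is a submap isomorphic to $H$ whose interior (non-root) faces are non-root faces of $M$. The pattern has a *simple boundary* if its root face is bounded by a cycle.

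### Previous results

Drmota, Hainzl and Wormald [9] proved a central limit theorem (CLT) for the number of occurrences of a pattern with simple boundary in a uniform map. The strongest extension I know is due to Hainzl [15]. It covers arbitrary patterns in uniform maps, patterns with simple boundary in bipartite maps, and 2-connected patterns in 2-connected maps.

Both papers use the moment method of Gao and Wormald [13]. Their theorems are one-dimensional, give no rate, and do not assert that the variance constant is positive. Quasi-power expansions were known for face counts and for patterns that cannot overlap themselves [7, 8, 9, 10].

Drmota and Stufler [11] proved that the mean is linear for regular critical Boltzmann maps, and asked for a CLT. The last section of [9] notes that its method does not apply to triangulations, quadrangulations, Eulerian, regular or 3-connected maps. For 3-connected maps, Drmota and Salvy [10] call even the CLT for the number of faces of a given degree "fully open".

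### Setting

The random map $M_n$ has $n$ edges and comes from one of the following models. We let $n\to\infty$ through the sizes that occur.

* **(B)** Regular critical Boltzmann maps (defined in §2). The probability of $M$ is proportional to $w(M)=\prod q_{\deg}$, where the product runs either over faces or over vertices. This includes uniform maps, bipartite maps, Eulerian maps, and $k$-angulations and $k$-regular maps for every $k\ge3$.
* **(C)** Uniform 2-connected maps, and uniform 3-connected maps.

We identify each dart (half-edge) with the corner on its left. A *cell* is a vertex or a face. The radial quadrangulation $Q(M)$ has the cells as its vertices and the darts as its edges.

Let $N_r(M,d)$ be the set of cells within $Q$-distance $r$ of the vertex of the dart $d$. The *ball* $B_r(M,d)$ is the submap of $Q(M)$ formed by the edges with an end in $N_r(M,d)$, rooted at $d$. A function $f(M,d)$ has *range* $r$ if it depends only on this ball. Let $\mathcal L_r$ be the space of bounded complex functions of range $r$, with the supremum norm. Put
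$$X_f(M)=\sum_d f(M,d).$$

A *local statistic* is $X=X_f+f_0(\cdot,\text{root})$, where $f,f_0$ are real, have some range $r$, and are bounded by a polynomial in $|B_r|$. We call it *bounded* if $f$ and $f_0$ are bounded. Write $X_n=X(M_n)$.

Pattern counts are local statistics. Ignore the condition on the root face, and let each occurrence spread a unit mass equally over its darts. (If $H$ is a single vertex, use the darts at that vertex.) This defines $f$, and $f_0$ subtracts the occurrences that have the root face as an interior face. If $H$ has a simple boundary, an occurrence is determined by the image of one dart, so the statistic is bounded. Other examples are counts of connected subgraphs, of vertices of given degree, and of neighbourhoods of given shape.

### Results

Let $\mathcal N$ be a standard normal variable.

**Theorem 1 (patterns).** Let $X_n$ count the occurrences of $H$ in $M_n$.

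(a) For uniform maps and every $H$ there are $\mu$ and $\sigma>0$ such that $\mathbb EX_n=\mu n+O(1)$, $\operatorname{Var}X_n=\sigma^2n+O(1)$, and
$$\sup_x\Big|\mathbb P\Big(\frac{X_n-\mu n}{\sigma\sqrt n}\le x\Big)-\mathbb P(\mathcal N\le x)\Big|=O(n^{-1/2}),\tag{1}$$
$$\sup_{k\in\mathbb Z}\Big|\mathbb P(X_n=k)-\frac{e^{-(k-\mu n)^2/(2\sigma^2n)}}{\sigma\sqrt{2\pi n}}\Big|=O(n^{-1}).\tag{2}$$

(b) In any of the models (B) and (C), suppose that $H$ has a simple boundary and occurs in arbitrarily large maps of the model. Then the mean and variance estimates hold with $\sigma>0$, and so does (1).

(c) In any of these models, the counts of finitely many arbitrary patterns are jointly asymptotically normal.

The order in (1) is optimal, because $X_n$ is integer-valued. Taking $H$ to be a polygon in (b) settles the question from [10]. Theorem 1 rests on two general results, valid in all the models (B) and (C).

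**Theorem 2 (quasi-powers).** For every $r$ there are $\delta>0$ and bounded analytic functions $\Lambda,\Lambda_0$ such that, uniformly for $f,f_0\in\mathcal L_r$ of norm less than $\delta$,
$$\mathbb E\exp\big(X_f(M_n)+f_0(M_n,\text{root})\big)=\exp\big(n\Lambda(f)+\Lambda_0(f,f_0)+O(1/n)\big).$$

**Theorem 3 (all local statistics).** For every local statistic and every $j\ge1$, the $j$-th cumulant of $X_n$ is $\lambda_jn+O(1)$ for some constant $\lambda_j$. Hence finitely many local statistics, centred and divided by $\sqrt n$, converge jointly to a possibly degenerate Gaussian vector.

Put $\mu=\lambda_1$ and $\sigma^2=\lambda_2$. If $\sigma>0$, the left side of (1) is $O(n^{-1/2}\log^Cn)$ for some $C$. If in addition the statistic is bounded, (1) holds.

### Method and credits

We expand over clusters of marked darts, as in the Goulden–Jackson method [14], and keep clusters of all sizes. Budd's lazy peeling [6] shows that the expansion converges. A gasket decomposition, as used for loop models and stuffed maps [2, 3], turns it into a perturbation of the Boltzmann weights.

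The passage to (C) combines the inversion of 3/2-singularities, as in [10], with a submap density argument in the style of [1]. The passage from quasi-powers to rates follows Hwang [16].

Throughout, $c$ and $C$ denote positive constants that may change from line to line.

## 2. Enumeration of Boltzmann maps

Duality preserves $Q(M)$ and changes ranges by at most one. In §§2–5 we may therefore put the weights on **vertices**.

Given $p=(p_k)_{k\ge1}$, let $W_\ell(p)$ count maps whose root vertex has degree $\ell$, with weight $p_k$ for each other vertex of degree $k$. Set $W_0=1$. For $v=(R,S)$ put
$$x=u+S+R/u,\qquad \Psi(v,p)=\Big(1+\sum_kp_k[u^{-1}]x^{k-1},\ \sum_kp_k[u^0]x^{k-1}\Big).$$

We quote the pointed disc formula [4, 5]; see also [6, Proposition 2]. Give each face an extra weight $\tau$, and let $v$ be the formal solution of $v=\Psi(v,p)+(\tau-1,0)$. Then, for $\ell\ge1$,
$$\partial_\tau W_\ell=[u^0]x^\ell.\tag{3}$$
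Unless stated otherwise, $\tau=1$. The Jacobian $J=\partial_v\Psi$ is
$$J=\begin{pmatrix}\alpha_0&R\alpha_1\\ \alpha_1&\alpha_0\end{pmatrix},\qquad \alpha_j=\sum_k(k-1)p_k[u^j]x^{k-2}.$$

A nonnegative sequence $q$, with $q_{k_0}>0$ for some $k_0\ge3$, is *regular critical* [6, 18] if the following hold.

* At $p=q$ the series $R,S$ converge, to $R_*,S_*$ say.
* At this point the spectral radius $\kappa=\alpha_0+\sqrt R\,\alpha_1$ of $J$ equals 1.
* We have $\sum q_kb^k<\infty$ for some $b>c_+:=S_*+2\sqrt{R_*}$.

For uniform maps, $q_k=12^{-k/2}$, $R_*=4/3$ and $S_*=1/\sqrt3$.

In the *even case*, where $q$ is supported on even integers, let $I=\{2,4,\dots\}$. We then set $S=0$ and drop its equation, so that $J=\kappa=\alpha_0$. Otherwise let $I=\{1,2,\dots\}$; then $S_*>0$. In both cases $J$ has positive entries at the critical point. Write $W_\ell=W_\ell(q)$.

**Lemma 4.** We have $W_{\ell+j}\ge W_\ell W_j$. Along $I$ we have $W_\ell>0$ and $W_\ell^{1/\ell}\to c_+$. Moreover, $W_{\ell+j}\le Cc_+^jW_\ell$ for $\ell\in I\cup\{0\}$ and $j\ge0$.

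*Proof.* Gluing two maps at their root vertices gives the first inequality. Positivity follows from $W_2\ge1$ and $W_1\ge q_kW_{k-1}$. By (3),
$$W_\ell=\frac1\pi\int_0^1\!\!\int_0^\pi\big(S(\tau)+2\sqrt{R(\tau)}\cos\theta\big)^\ell\,d\theta\,d\tau .$$
Here $R(\tau)$ and $S(\tau)$ increase continuously to $R_*$ and $S_*$. So the $W_\ell$ are the moments of a probability measure on $[-c_+,c_+]$ whose support contains $c_+$. This proves the remaining claims for even $\ell$. For odd $\ell\in I$, use $W_1W_{\ell-1}\le W_\ell\le c_+^\ell$. ∎

Now regard $v$ and $p$ as independent variables. With a prime denoting $\partial_u$, define
$$\sum_{j\in\mathbb Z}a_ju^j=x-\sum_kp_kx^{k-1},\qquad y=\sum_{j<0}a_ju^j,\qquad \mathcal W_\ell(v,p)=[u^{-1}]\,x^\ell x'y.$$
Note that $(a_{-1},a_0)=v-\Psi(v,p)+(1,0)$. Part (i) below is a classical formula.

**Lemma 5.** (i) At the formal solution of $v=\Psi(v,p)$ we have $W_\ell(p)=\mathcal W_\ell(v,p)$.

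(ii) The derivative $\partial_v\mathcal W_\ell$ vanishes on the kernel of $\mathrm{Id}-J$.

*Proof.* Let $\partial$ be a directional derivative in $v$. Since $\partial(x^\ell x')=(x^\ell\partial x)'$, integration by parts gives
$$\partial\mathcal W_\ell=[u^{-1}]x^\ell E,\qquad E=x'\partial y-y'\partial x.$$
The highest term of $E$ is $(\partial a_{-1})u^{-1}$. Put $\bar y=\sum_{j\ge0}a_ju^j$. Since $y+\bar y$ is a function of $x$, we also have $E=\bar y'\partial x-x'\partial\bar y$. The lowest term of this expression is $R(\partial a_0)u^{-2}$. So $E$ has only these two terms, and
$$\partial\mathcal W_\ell=(\partial a_{-1})[u^0]x^\ell+R(\partial a_0)[u^1]x^\ell.$$
This proves (ii).

Along the solution with face weight $\tau$ we have $(a_{-1},a_0)=(\tau,0)$. By (3), $\mathcal W_\ell$ and $W_\ell$ therefore have the same $\tau$-derivative. Both vanish at $\tau=0$, where $R=0$. This proves (i). ∎

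## 3. Peeling and a tail estimate

A *piece* $P$ is a connected plane map in which some darts, the *legs*, are unmatched. Legs count towards degrees, and $\|P\|$ is the number of darts. A face containing $\ell\ge1$ legs is a *hole* of length $\ell$.

A *copy* of $P$ in $M$ is an injection of darts that sends vertices onto vertices, preserves their cyclic orders, and sends edges to edges. Legs may be matched to one another in $M$.

A map with a copy of a rooted piece $P$ at its root is obtained, in a unique way, by filling the holes. A *filling* of a hole of length $\ell$ is a map with root degree $\ell$; its root vertex is removed and the loose ends are joined to the legs. These maps therefore have total weight
$$w(P)\prod_{\text{holes}}W_\ell.\tag{4}$$
We consider only pieces for which (4) is positive.

Let $\mathbf P$ be the probability measure proportional to $w$ on all maps with at least one edge. *Peeling* starts from the root vertex and repeatedly reveals the partner of a leg, chosen as a function of the past. Suppose the leg lies in a hole of length $\ell$. By (4), its partner

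* lies at a new vertex of degree $k$ with probability $q_kW_{\ell+k-2}/W_\ell$;
* is a given leg, leaving $i$ and $\ell-2-i$ legs on the two sides, with probability $W_iW_{\ell-2-i}/W_\ell$.

Lemma 4 and regularity give two facts, uniformly in the past.

**(P1)** The root degree, and the number of darts revealed in one step, have a bounded exponential moment.

**(P2)** Each of these outcomes has probability at least $c$: a new vertex of degree $k_0$; if $\ell\ge2$, a match with a prescribed neighbouring leg; if $\ell\ge4$, a match enclosing exactly two legs on a prescribed side.

Call a $Q$-connected set of cells containing the root vertex an *animal*. Let $\deg A$ be the sum of the degrees of the cells of $A$.

**Lemma 6.** For some $L$, the variable $\Xi=\max_A(\deg A-L|A|)_+$, where $A$ ranges over animals, has an exponential moment under $\mathbf P$.

*Proof.* First consider revealing the face of $M$ at a given corner of the current piece. If this face is incomplete, the corner lies between two consecutive legs of a hole, and matching them completes it. Keep peeling one of these legs. By (P2), the face is completed within two steps with probability at least $c$; the first step is needed only if $\ell=1$. So the number of steps has a geometric tail. By (P1) and Cauchy–Schwarz, the number of darts revealed has a bounded exponential moment, uniformly in the past.

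Fix a *code* $1\le j_1<\dots<j_{m-1}$. Start a list with the darts of the root vertex. At stage $i$, take the $j_i$-th entry. It was listed as a dart of one cell. Reveal the other cell containing it, and append that cell's darts in cyclic order. Abort if the entry does not exist or a cell is repeated.

The final length $\lambda$ of the list is at most twice the number of revealed darts. Hence, for some $\theta>0$,
$$\mathbf E[e^{2\theta\lambda};\text{ no abort}]\le C^m.$$
By breadth-first search, every animal with $m$ cells arises from a code with $j_{m-1}\le\lambda=\deg A$. Therefore
$$\mathbf E\sum_{|A|=m}e^{\theta\deg A}\le C^m\sum_{\text{codes}}e^{-\theta j_{m-1}}=C^m(e^\theta-1)^{1-m}.$$
Multiply by $e^{-\theta Lm}$ and sum over $m$, with $L$ large. ∎

Adding all neighbours to an animal $A$ gives an animal with at most $(L+1)|A|+\Xi$ cells. By iteration,
$$\deg\{\text{cells within distance }j\text{ of }A\}\le C_j(|A|+\Xi).\tag{5}$$
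In particular, $|B_r(M,\text{root})|$ has an exponential tail under $\mathbf P$.

## 4. The cluster expansion

Fix $r$. Let $P(d)$ be the piece formed by the edges of $M$ incident to cells of $N_{r+1}(M,d)$, together with their end vertices. The remaining darts at those vertices are legs.

Suppose that $P(d)$ has a copy in another map $M'$, with $d\mapsto d'$. Each cell of $N_{r+1}(M,d)$ is then sent onto a cell of $M'$. By induction on the distance, these images form $N_{r+1}(M',d')$. So the copy is exactly $P(d')$, and the two $r$-balls agree.

A *cluster* $\gamma=(P,K)$ is a piece with a nonempty set $K$ of marked darts, subject to two conditions. First, $P=\bigcup_{d\in K}P(d)$. Second, the graph on $K$ that joins two darts when their pieces share a vertex is connected. By the previous paragraph, these conditions do not depend on the ambient map. Neither does
$$g(\gamma)=\prod_{d\in K}(e^{f(M,d)}-1).$$

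Subsets of the darts of $M$ correspond bijectively to families of vertex-disjoint clusters in $M$. Expanding $\prod_d\big(1+(e^{f(M,d)}-1)\big)$ gives
$$e^{X_f(M)}=\sum_{\text{families}}\ \prod_\gamma g(\gamma).\tag{6}$$

**Lemma 7.** There are $\varepsilon,\delta>0$ such that, summing over clusters rooted at any dart,
$$\sum_\gamma\delta^{|K|}e^{2\varepsilon\|P\|}\,w(P)\prod_{\text{holes}}W_\ell<\infty.$$

*Proof.* Restricting the root to marked darts costs a factor of at most $\|P\|\le\varepsilon^{-1}e^{\varepsilon\|P\|}$. By (4), it is then enough to bound
$$\mathbf E\sum_K\delta^{|K|}e^{3\varepsilon\|P\|},$$
where $K$ contains the root and forms a single cluster $(P,K)$.

Let $|K|=k$. Every vertex of $P(d)$ is within $Q$-distance $r+3$ of the vertex of $d$. So the vertices of the darts in $K$ lie in an animal $A$ with at most $m=(2r+6)k$ cells. By (5), $\|P\|\le C(k+\Xi)$.

The code of $A$, and the positions of $K$ in its list, are two sets of at most $m$ positive integers, each bounded by $Lm+\Xi$. For $0<\eta<1$, an $N$-element set has at most $\eta^{-m}e^{\eta N}$ subsets of size at most $m$. Thus the terms with $|K|=k$ sum to at most
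$$\delta^k\eta^{-2m}\exp\big(2\eta(Lm+\Xi)+3\varepsilon C(k+\Xi)\big).$$
Choose $\eta$ and $\varepsilon$ small enough for Lemma 6 to apply. Then choose $\delta$ small enough to sum over $k$. ∎

Let $F(s,f)=\sum_Mw(M)s^{2|M|}e^{X_f(M)}$. Let $Y_\ell$ count fillings of a hole of length $\ell$, together with a family of disjoint clusters avoiding the root vertex of the filling. Each non-root vertex of degree $k$ has weight $q_ks^k$, and each cluster has the additional weight $g(\gamma)$.

In (6), the root vertex lies in no cluster or in exactly one. Hence
$$F=\sum_kq_ks^kY_k+\sum_{\gamma\text{ rooted}}g(\gamma)w(P)s^{\|P\|}\prod_{\text{holes}}Y_\ell.\tag{7}$$

In a filling, each cluster has an *outer* hole, the one containing the root vertex. Take the clusters that do not lie in a non-outer hole of another cluster. Contract each of them, with the contents of its non-outer holes, to a single vertex. The darts of this vertex are the legs of the outer hole.

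The result is an arbitrary filling. The operation is reversed by substituting independently at each non-root vertex. A rooted map has no symmetries, so each vertex has a canonical dart at which to root the substitution. Thus $Y_\ell=W_\ell(p)$, where
$$p_k=q_ks^k+\sum_{\substack{\gamma\text{ rooted at a leg}\\\text{in a hole of length }k}}g(\gamma)w(P)s^{\|P\|}\prod_{\text{other holes}}Y_\ell\qquad(k\in I).\tag{8}$$
By Lemma 5(i), the system is closed by
$$v=\Psi(v,p),\qquad Y_\ell=\mathcal W_\ell(v,p).\tag{9}$$
The right side of (8) has an explicit factor $s^k$. So (8)–(9) determine the coefficients in $s$ recursively, and the formal solution is unique.

## 5. Singularity analysis

### A sufficient condition for Theorem 2

Let $A(z,f)$ be the generating series of a model with the extra weight $e^{X_f}$. Here $z$ marks the number of edges, divided by its period if there is one. Let $\rho_0$ be the radius of convergence at $f=0$. Consider two conditions.

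**(S1)** Near $(\rho_0,0)$, the series continues as $\Phi\big(\sqrt{1-z/\rho(f)},f\big)$. Here $\rho$ and $\Phi(Z,f)=\sum\Phi_j(f)Z^j$ are analytic, $\rho(0)=\rho_0$, and $\Phi_1\equiv0$.

**(S2)** The series continues analytically near $(z_0,0)$ whenever $|z_0|=\rho_0$ and $z_0\ne\rho_0$.

If both hold, compactness shows that $A(\rho(f)z,f)$ is analytic and bounded in a fixed $\Delta$-domain for all small $f$. The transfer theorem [12, Chapter VI] gives, uniformly,
$$[z^m]A(z,f)=\rho(f)^{-m}m^{-5/2}\Big(\frac{\Phi_3(f)}{\Gamma(-3/2)}+O(1/m)\Big).$$
If $\Phi_3(0)\neq0$, dividing by the value at $f=0$ proves Theorem 2 for $f_0=0$.

The root term then follows. Every model is invariant under moving the root to a uniform dart. With $\phi=e^{f_0}$, this invariance and Cauchy's estimate give
$$\mathbb Ee^{X_f+f_0(\text{root})}=\frac1{2n}\frac{d}{dt}\Big|_{t=0}\mathbb Ee^{X_{f+t\phi}}=\mathbb Ee^{X_f}\,\big(\tfrac12D\Lambda(f)[\phi]+O(1/n)\big).$$
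The constant function 1 sums to $2n$ over the darts, so $D\Lambda(0)[1]=2$. The last factor is therefore close to 1, and we can take its logarithm.

### Proof of Theorem 2 for (B)

Let $h=\operatorname{lcm}(2,\gcd\{k:q_k>0\})$. Then $F$ is a series in $z=s^h$.

**Step 1: the system is analytic.** Decrease $\varepsilon$ in Lemma 7 so that $\sum q_k(c_+e^{3\varepsilon})^k<\infty$. Put $b=c_+e^{\varepsilon/2}$, and use the Banach norms
$$\|p\|=\sum_{k\in I}|p_k|b^k,\qquad \|Y\|=\sup_{\ell\in I}\frac{|Y_\ell|}{W_\ell e^{\varepsilon\ell}}.$$
Lemma 4 gives $b^\ell\le CW_\ell e^{\varepsilon\ell}$ on $I$.

Choose $R_1>R_*$ and $S_1>S_*$ with $S_1+2\sqrt{R_1}<b$. If $|R|<R_1$ and $|S|<S_1$, then $|x|<b$ on the circle $|u|=\sqrt{R_1}$. On this circle $y$ has $L^2$ norm at most $C(1+\|p\|)$. Hence $|\mathcal W_\ell|\le C(1+\|p\|)b^\ell$. It follows that $\Psi$ and $\mathcal W$ are analytic in $(v,p)$ for these norms.

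By Lemma 7, the right sides of (7) and (8) converge normally, and so are analytic, for $|s|<e^\varepsilon$, $\|Y\|<1$ and small $f$. For (8), apply $b^k\le CW_ke^{\varepsilon k}$ to the outer hole.

At $f=0$ and $|s|\le1$, the formal solution converges and is continuous in $s$. It satisfies $p_k=q_ks^k$, $|R|\le R_*$, $|S|\le S_*$ and $\|Y\|\le e^{-\varepsilon}$. So it lies inside the domains just described.

Substitute $Y=\mathcal W(v,p)$ into (8). At $f=0$ the cluster sum vanishes identically. The analytic implicit function theorem therefore solves for $(v,p)$ in terms of $(s,f)$ wherever $\mathrm{Id}-J$ is invertible.

**Step 2: $\mathrm{Id}-J$ is invertible for $f=0$, $|s|\le1$, $s^h\neq1$.** The series $R,S,\alpha_0,\alpha_1$ have nonnegative coefficients in $s$, and $R(0)=1$. Suppose that an eigenvalue $\alpha_0\pm\sqrt R\alpha_1$ equals 1. Criticality and the triangle inequality force $\alpha_0(s)=\alpha_0(1)$. So every power of $s$ appearing in $\alpha_0$ equals 1.

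In the even case, $s^k$ appears whenever $q_k>0$. Hence $s^h=1$.

Otherwise, $\alpha_0$ contains the powers appearing in $s^kS^{k-2}$, for each $k\ge2$ with $q_k>0$. Taking $k=k_0$ shows that all powers appearing in $S$ have a common value $\zeta$. Then $s^k\zeta^{k-2}=1$ for all these $k$.

The equation for $S$ contains the term $s^{k_0}RS^{k_0-3}$, so $\zeta=s^{k_0}\zeta^{k_0-3}=\zeta^{-1}$. If $q_1>0$, it also contains $s$, so $\zeta=s$. Thus $\zeta=\pm1$ and $(s/\zeta)^k=1$ whenever $q_k>0$. Again $s^h=1$.

By local uniqueness, the solutions from Step 1 fit together along each radius. Near $s=0$ they agree with the formal solution. This proves (S2).

**Step 3: the branch point.** At $s=1$ and $f=0$, the derivative of $v-\Psi(v,(q_ks^k))$ with respect to $(S,s)$ has determinant
$$R\alpha_1\,\partial_s\Psi_2+(1-\alpha_0)\,\partial_s\Psi_1>0.$$
In the even case we use $\partial_s\Psi_1>0$ instead. So the nearby solutions of (8)–(9) are parametrised analytically by $(R,f)$. A dot denotes $\partial_R$ in this parametrisation.

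At $f=0$ we have $(\mathrm{Id}-J)\dot v=\dot s\,\partial_s\Psi$. At $R_*$, multiply by a positive left eigenvector $\omega$ of $J$ for the eigenvalue 1. This gives $\dot s=0$, so $\dot v$ is a positive right eigenvector. Differentiating again gives
$$0=\omega\cdot\partial_v^2\Psi(\dot v,\dot v)+\ddot s\;\omega\cdot\partial_s\Psi.$$
Since $q_{k_0}>0$ with $k_0\geq3$, we get $\ddot s<0$. For the same reason, $\dot p=0$ and $\dot v>0$ give $\dot\kappa>0$. Hence the equation $\kappa=1$ has an analytic solution $R=R_c(f)$.

Fix a small $f$. At $R_c(f)$, take $\xi\ne0$ in the kernel of $\mathrm{Id}-J$. By Lemma 5(ii), the vector $(\xi,0,0)$ in the variables $(v,p,s)$ solves the linearisation of the whole system (8)–(9). That solution space is spanned by $(\dot v,\dot p,\dot s)$. Therefore $\dot s=0$, $\dot p=0$ and $\dot Y=0$. By (7), $\dot F=0$ as well.

Let $s_c(f)$ be the value of $s$ at $R_c(f)$, and put $Z=\sqrt{1-(s/s_c(f))^h}$. Since $\dot s=0$ and $\ddot s\ne0$ there, we can solve
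$$R=R_c(f)-a(f)Z+\cdots,\qquad a(0)>0,$$
analytically in $(Z,f)$. For $f=0$ and real $s<1$, this is the series solution, because that solution has $R<R_*$. By local uniqueness it continues the series solution for small $f$ too. Since $\dot F=0$ at $R_c(f)$, the expansion of $F$ has no linear term in $Z$. This proves (S1).

**Step 4: $\Phi_3(0)\neq0$.** Subdivide the root edge and apply (3) with $\ell=2$. At $f=0$ this gives
$$S^2+2R=2+\sum_Mw(M)\,\#\text{faces}(M)\,s^{2|M|}.$$
The left side has a nonzero linear term in $Z$, so its coefficients have order $n^{-3/2}$. A map with $n$ edges has at most $n+1$ faces. Hence $[s^{2n}]F(s,0)\ge cn^{-5/2}$, which forces $\Phi_3(0)\ne0$. ∎

In particular $\mathbf P(|M|=n)\asymp n^{-5/2}$. Conditioning on the size, (5) and rerooting give
$$\mathbb P\big(\max_d|B_r(M_n,d)|>D\big)\le Cn^{7/2}e^{-cD}.\tag{10}$$

## 6. Two- and three-connected maps

We use the following classical facts [17, 19, 20].

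The blocks of a map are obtained by cutting $Q(M)$ repeatedly along 2-cycles, closing each resulting digon into an edge. The 3-connected components of a 2-connected map are obtained by cutting repeatedly along separating 4-cycles, keeping the cycle in both parts, and discarding the final parts with at most three faces. In both cases the result does not depend on the order of the cuts.

Let $A_1,A_2,A_3$ count general, 2-connected and 3-connected maps with at least one edge. Then
$$A_2\big(z(1+A_1(z))^2\big)=A_1(z),\qquad A_3(U)=U\Big(U-z-\frac{2U^2}{1+U}\Big),\quad U=\frac{A_2(z)}z-2.\tag{11}$$
The three radii of convergence are $1/12$, $4/27$ and $1/4$, and the substitutions send each radius to the next. In each class the coefficients have order $\rho_0^{-n}n^{-5/2}$. So it remains to prove (S1) and (S2).

### Condition (S1)

**Lemma 8.** For either decomposition and $r\ge2$, there is a bounded linear map $f\mapsto\tilde f$ from $\mathcal L_r$ to $\mathcal L_{r+3}$ such that
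$$X_{\tilde f}(M)=\sum_{\text{components }T}X_f(T).$$

*Proof.* Let $o$ be the vertex of $d$. Sum $f(T,d')$ over the components $T$ containing $o$ and their darts $d'$ at $o$. Divide by $\deg o$, and call the result $\tilde f(M,d)$. The stated identity is immediate.

A cut through $o$ splits its degree $k$ into two degrees. Their sum is $k$ for a 2-cycle and $k+2$ for a 4-cycle. In the second case all degrees are at least 2, and at least 3 in 3-connected parts. So the degrees of $o$ in the components sum to at most $3\deg o$, and $\|\tilde f\|\le3\|f\|$.

For locality, first cut for as long as possible along cycles meeting $N_{r+1}(M,d)$. These cycles, and all edges incident to them, lie in $B_{r+3}(M,d)$. So these cuts, and their effect near $o$, can be read off from that ball. Later cuts avoid $N_{r+1}(M,d)$ and leave the $r$-balls at the copies of $o$ unchanged. The discarded parts are recognisable from these balls. Finally, set $\tilde f=0$ on ball types that do not occur. ∎

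The weight $e^{X_{\tilde f}}$ is multiplicative over components. So (11) remains true with $f$ in the series on the left, and $\tilde f$ in the series for the larger class.

Assume (S1) for the larger class, with local variable $Z$. In either equation of (11), the argument $z'$ of the left side and the whole right side are analytic in $(Z,f)$. Neither has a linear term in $Z$. At $f=0$, the argument $z'$ is a nonconstant series in $z$ with nonnegative coefficients, so its $Z^2$ coefficient is negative.

Let $\rho'(f)$ be the value of $z'$ at $Z=0$. Then $Z'=\sqrt{1-z'/\rho'(f)}$ is an invertible analytic function of $Z$. Expressing the right side in terms of $Z'$ proves (S1), first for $A_2$ and then for $A_3$.

### Condition (S2)

Let $\mathcal C$ be either class in (C). Suppose that $G\in\mathcal C$ has a triangular root face. Let $\widehat G$ be $G$ surrounded by many further nested triangles, consecutive ones joined as in an octahedron. Take so many layers that no $r$-ball meets both $G$ and the outer triangle.

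Fix two such maps $G_0,G_1$, with equal numbers of vertices or equal numbers of edges. A *site* of $M\in\mathcal C$ is a closed disc such that

* it does not contain the root face;
* it is bounded by a triangle, none of whose edges has a parallel edge;
* its content is a copy of $\widehat G_0$ or $\widehat G_1$.

Two such triangles cannot cross. By the size assumption, sites cannot be strictly nested. So sites have disjoint interiors.

Replacing the content of a site by any rotation of $\widehat G_0$ or $\widehat G_1$ keeps the map in $\mathcal C$, since the gluing is along a triangle. It neither creates nor destroys other sites. By the choice of the layers, passing from $\widehat G_0$ to $\widehat G_1$ leaves the root ball unchanged and changes $X_f$ by exactly
$$a(f)=X_f(\widehat G_1)-X_f(\widehat G_0).$$

**Lemma 9.** With probability $1-O(e^{-cn})$, the map $M_n$ has at least $cn$ sites.

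*Proof.* Let $m=\lceil\eta n\rceil$, and let $b_n$ count the $n$-edge maps with at most $m$ sites. Each such map has at least $n/4$ corners that share no edge with each other and avoid the root edge. Choose $m$ of them. At each chosen corner, subdivide its two edges, join the new vertices, and insert $\widehat G_0$ into the new triangle. These operations preserve 2- and 3-connectivity and add $O(m)$ edges.

Each insertion creates $O(1)$ sites. Indeed, a new site contains a new vertex, or has a boundary edge whose last parallel edge was just subdivided. The new vertices are bounded in number and degree.

So the resulting map has $O(m)$ sites, and it arises in at most $C^m$ ways. Thus
$$b_n\binom{\lceil n/4\rceil}{m}\le C^m\rho_0^{-n},$$
with $C$ independent of $\eta$. Hence $b_n\rho_0^n\le(4Cm/n)^m$, which is exponentially small when $\eta$ is small. ∎

Now let $G_0$ be the wheel with four spokes, and let $G_1$ be the triangular bipyramid. Both have five vertices, and $|G_1|=|G_0|+1$. Group together the maps that differ only inside their sites. A group with $k$ sites and a smallest member $M$ contributes
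$$z^{|M|}e^{X_f(M)}\big(\nu_0+\nu_1ze^{a(f)}\big)^k,$$
where $\nu_i\in\{1,3\}$ counts the distinct rotations of $\widehat G_i$.

Let $|z_0|=\rho_0$ and $z_0\ne\rho_0$. Near $(z_0,0)$, the bracket has modulus at most $\theta(\nu_0+\nu_1\rho_0)$ for a fixed $\theta<1$. For any $\eta>0$, on a small enough neighbourhood, the grouped series is therefore dominated by
$$\sum_{M\in\mathcal C}\theta^{\#\text{sites}(M)}\big((1+\eta)\rho_0\big)^{|M|}.$$
By Lemma 9 this is finite for small $\eta$. This proves (S2) and completes the proof of Theorem 2. ∎

The bound (10) also holds for (C). Take $\mathbf P$ with $q_k=12^{-k/2}$. By the decompositions behind (11), the block containing the root edge has size $n$ with probability of order $n^{-5/2}$, and it is then uniform. The same is true of the 3-connected component containing the root edge. The root ball of either component has no more edges than the root ball of the whole map. So the proof of (10) applies.

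## 7. Limit theorems

### Proof of Theorem 3

Let $X^D$ be obtained by setting $f$ and $f_0$ to zero when $|B_r|>D$. The truncated functions are $O(D^\beta)$ for some $\beta$. So Theorem 2 applies to $tX^D$ for complex $|t|\le cD^{-\beta}$.

Both $X_n$ and $X_n^D$ are polynomially bounded in $n$. Cauchy's estimate and (10) therefore give, for the $j$-th cumulant,
$$\kappa_j(X_n)=\lambda_{j,D}\,n+\lambda'_{j,D}+O\big(D^{\beta j}/n+n^{C_j}e^{-cD}\big),$$
uniformly in $D$ and large $n$.

For small $\eta>0$ and $n\asymp e^{\eta D}$, the error is $O(e^{-\eta D/2})$. Compare $D$ with $D+1$ at two such sizes, $n$ and $2n$. This gives
$$\lambda_{j,D+1}-\lambda_{j,D}=O(e^{-3\eta D/2}),\qquad \lambda'_{j,D+1}-\lambda'_{j,D}=O(e^{-\eta D/2}).$$
Both sequences converge. Taking $D=\lceil\eta^{-1}\log n\rceil$ yields $\kappa_j(X_n)=\lambda_jn+O(1)$. The method of moments and the Cramér–Wold device give joint normality. This also proves Theorem 1(c).

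Now suppose that $\sigma>0$. Take $D=\lceil C\log n\rceil$, with $C$ so large that $\mathbb P(X_n\ne X_n^D)=O(n^{-3})$ and the first three cumulants change by $O(1)$. Put
$$\varphi(t)=\mathbb Ee^{it(X_n^D-\mu n)},\qquad t_n=cD^{-4\beta}.$$
The Taylor remainder of $\log\varphi$ after order three is $O(nD^{4\beta}t^4)$. So for real $|t|\le t_n$ we have $\log\varphi(t)=-\sigma^2nt^2/2+O(|t|+n|t|^3)$. It follows that
$$\big|\varphi(t)-e^{-\sigma^2nt^2/2}\big|\le C(|t|+n|t|^3)e^{-\sigma^2nt^2/4}.\tag{12}$$

For any $T>0$, Esseen's smoothing inequality bounds the left side of (1) by
$$C\int_{-T}^T\frac{|\varphi(t)-e^{-\sigma^2nt^2/2}|}{|t|}\,dt+\frac C{T\sqrt n}+O(n^{-3}).\tag{13}$$
With $T=t_n$, the integral is $O(n^{-1/2})$, which gives the claimed rate. For a bounded statistic no truncation is needed, and $t_n$ can be taken constant. ∎

### Switches

Say that $X$ has a *switch of size* $a\ne0$ if the $n$-edge maps can be partitioned into groups with the following property. Given the group, $X_n$ is a constant plus $a\cdot\mathrm{Bin}(N,\theta)$. Here $\theta\in(0,1)$ is fixed, $N$ depends on the group, and $\mathbb P(N<cn)=O(e^{-cn})$.

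**Lemma 10.** If a local statistic has a switch, then $\sigma>0$ and (1) holds. If it is integer-valued and has a switch of size 1, then (2) holds.

*Proof.* Conditioning on the group gives $\operatorname{Var}X_n\ge cn$ and
$$|\mathbb Ee^{itX_n}|\le C\exp\big(-cn\sin^2(at/2)\big).$$
Hence $\varphi(t)=O(n^{-3})$ for $t_n\le|t|\le\pi/|a|$. Taking $T=\pi/|a|$ in (13) proves (1).

For (2), apply Fourier inversion to $X_n$ on $[-\pi,\pi]$. Replacing $X_n$ by $X_n^D$ in the characteristic function costs $O(n^{-3})$. The right side of (12) has integral $O(1/n)$, and the range $|t|>t_n$ is negligible. ∎

In the models (C), Lemma 9 supplies a switch whenever $|G_0|=|G_1|$ and $X_f(\widehat G_0)\ne X_f(\widehat G_1)$.

For (B) with vertex weights, *inserting* a map $G$ into a non-bridge edge $e$ means cutting both $e$ and the root edge of $G$, and joining the loose ends of one map to those of the other. Dually, for face weights, we slit a non-loop edge $e$ and the root edge of $G$, and glue along the slits.

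**Lemma 11.** Consider a model (B) and a local statistic of range $r$. Put $r^*=2r+6$.

(i) Let $w(G)>0$. With probability $1-O(e^{-cn})$, the map $M_n$ contains at least $cn$ inserted copies of $G$ with disjoint interiors.

(ii) Let $G_0,G_1$ have positive weight, the same number of edges, and the same $r^*$-ball at the root. If $a=X_f(G_1)-X_f(G_0)\ne0$, then $X$ has a switch of size $a$.

*Proof.* We treat vertex weights and use only the radius $2r+3$. This leaves room for duality. For (i), take $G_0=G_1=G$.

Peel the whole map depth first, choosing the next leg in each new hole by a fixed local rule. This encodes $M$ by a tree whose subtrees encode the fillings of holes. Subdividing the root edge of $G_i$ gives a filling of a hole of length 2. Call a subtree encoding one of these two fillings a *site*.

All sites have the same size. So they are disjoint, and exchanging one filling for the other neither creates nor destroys other sites. Given the rest of the tree, the sites are filled independently, with probabilities proportional to $w(G_i)$.

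Under $\mathbf P$, consider any time before the exploration ends. By (P2), with probability at least $c$, a site is created and fully explored within the next $|G_0|+5$ steps. Indeed, at most three steps bring the current hole to length at least 4. One step cuts off a hole of length 2, and $|G_0|+1$ steps fill it.

A map with $n$ edges takes $n$ steps. Comparison with a binomial variable shows that, for small $c$,
$$\mathbf P(|M|=n,\ \text{fewer than }cn\text{ sites})\le Ce^{-cn}.$$
Dividing by $\mathbf P(|M|=n)\asymp n^{-5/2}$ gives the required number of sites. This proves (i).

For (ii), let $M'$ be $M$ with one site replaced by a single edge $e$. This edge is not a bridge, and $M$ is obtained by inserting $G_i$ into it. Compared with the disjoint union of $M'$ and $G_i$, the only cells that change are the faces along the two cut edges.

A dart whose $r$-ball is affected lies within distance $r+1$ of these faces. Its ball, before and after, is determined by the cells within distance $2r+2$ of them. So $X_f(M)-X_f(M')-X_f(G_i)$ depends on $G_i$ only through its root ball of radius $2r+3$. The same is true of the root term $f_0$. Each exchange therefore changes $X$ by exactly $a$. ∎

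## 8. Proof of Theorem 1(a) and (b)

By Theorem 3 and Lemma 10, it remains to construct switches. Here $X_f$ is the pattern count without the condition on the root face.

### (a) A switch of size 1 for uniform maps

Fix a map $K$ with a corner at $Q$-distance more than $r^*+2$ from the root. Attaching maps at this corner does not change the root $r^*$-ball. By Lemma 11, we need two attachments with equal numbers of edges whose counts differ by 1.

If $H$ is a single vertex or a single non-loop edge, attach a loop in one case and a pendant edge in the other.

Otherwise, place a new vertex $o$ in the root face of $H$. Join it to every corner of that face by a path of length $10|H|$. The new faces are too long to be interior faces of an occurrence. Consider the following modifications of this map.

* For each edge of $H$ that has the root face on both sides: delete this edge.
* If $H$ has an interior face, one further modification: subdivide a fixed edge of that face, and shorten a fixed added path by one edge.

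For a set $T$ of modifications, let $A_T$ be the resulting map, which is connected. Attach to $K$, by their vertices $o$, all $A_T$ with $|T|$ odd, and call the result $G_0$. Doing the same with $|T|$ even gives $G_1$.

These maps have equal size. If there are at least two modifications, each is used equally often in $G_0$ and $G_1$. If there is only one, it is the subdivision, which preserves size.

Occurrences disjoint from the modified copies of $H$ are equally numerous in $G_0$ and $G_1$. Indeed, if $H$ is a tree, the two maps agree outside those copies. Otherwise such an occurrence must contain a face of $K$, and the two maps agree near $K$.

Let $x_T$ count the occurrences meeting the copy of $H$ in $A_T$. The interior faces of such an occurrence must be exactly the interior faces of that copy. If $T$ contains the subdivision, their total degree is too large, so $x_T=0$. For every other $T$, $x_T$ counts the occurrences counted by $x_\emptyset$ that avoid the deleted edges.

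By inclusion–exclusion, $\sum_T(-1)^{|T|}x_T$ counts the occurrences that contain every edge of $H$. There is exactly one. Hence $X_f(G_1)-X_f(G_0)=1$. ∎

### (b) A switch for patterns with simple boundary

Fix an interior face $\phi$ of $H$. A face of a map plays the role of $\phi$ in only $O(1)$ occurrences. So a map with $O(1)$ faces of the same shape as $\phi$ has $O(1)$ occurrences.

**Models (C).** Take a large map in $\mathcal C$ containing $H$. Stellate a face outside the occurrence, that is, add a vertex joined to all its corners. Repeating this gives as many spare triangular faces as we wish. Gluing copies of the map along spare triangles gives arbitrarily many occurrences.

Gluing a tetrahedron into a spare triangle adds 3 edges, and gluing a four-spoke wheel adds 5. Thus, for every $N$ and all large $m$, some $G_1\in\mathcal C$ has a triangular root face, $m$ edges and at least $N$ occurrences.

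If $\phi$ is not a triangle, let $G_0$ be a large simple triangulation. Otherwise let $G_0$ be a large prism with one quadrilateral stellated. In both cases $X_f(\widehat G_0)=O(1)$. Taking $N$ large and $m=|G_0|$ gives a switch.

**Models (B).** Some map $G$ of positive weight has an occurrence of $H$ avoiding its root edge. This occurrence survives insertion. By (10), there is also a map $K$ of positive weight with a dart $d$ at $Q$-distance more than $r^*+3$ from its root. The ball $B_{r^*}(K,d)$ survives insertion too.

By Lemma 11(i), for all large $n$, some $n$-edge map of positive weight contains this ball and at least $cn$ occurrences. It is now enough to find arbitrarily large maps of positive weight that contain this ball and only $O(1)$ occurrences. Rerooting both maps at their copies of $d$ then gives a switch, by Lemma 11(ii).

Write $k=k_0$, and consider two families of $k$-angulations.

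* $\Theta_m$ consists of two vertices joined by $2m$ paths, of alternating lengths $1$ and $k-1$. Every face is bounded by a cycle, and no vertex has degree 1.
* For even $k$, start from $2m$ parallel edges. For odd $k$, start from the dual of a tree with $2m$ vertices, all of degree 1 or 3. Add pendant edges at the original vertices to bring every face to degree $k$, and call the result $\Theta'_m$. No face is bounded by a cycle, and at most two vertices have degree other than 1.

For face weights, use $\Theta'_m$ if $\phi$ is bounded by a cycle, and $\Theta_m$ otherwise. For vertex weights, use the dual of $\Theta_m$ if $\phi$ has degree 1, and the dual of $\Theta'_m$ otherwise. In every case at most two faces have the shape of $\phi$.

Finally, insert $K$ into a non-loop edge of $\Theta_m$ or $\Theta'_m$ that has an endpoint of degree at most 2, or into the dual edge. This creates only $O(1)$ further faces of that shape. The resulting maps have the required properties, and the proof of Theorem 1 is complete. ∎
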